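# A short proof that CTL with Boolean path formulas, fairness and forgettable past is 2EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber (2009) showed that satisfiability is 2EXPTIME-complete for every fragment of PECTL⁺+N that contains UB⁺ or UB+P+N. We give an elementary proof of the whole theorem. For the upper bound, each node is labelled with the function that maps the formulas true at its parent to the formulas true at the node. This makes all past operators local, including "from now on". What remains is a game about one deterministic word automaton. Both lower bounds follow from a single reduction. The only theorem used without proof is AEXPSPACE = 2EXPTIME.

## 1. Introduction

**Theorem 1** (Weber [17, Theorem 3.1]). *Satisfiability is 2EXPTIME-complete for every syntactic fragment of PECTL⁺+N that contains UB⁺ or UB+P+N.*

### Previous results

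Satisfiability is 2EXPTIME-complete for CTL\* (Vardi and Stockmeyer [16], Emerson and Jutla [4]), for CTL⁺ (Johannsen and Lange [8]), and for CTL\* with past (Bozzelli [2]). Friedmann, Latte and Lange [6] gave satisfiability games for CTL⁺ and CTL\*, which they solve by determinising ω-automata.

These results do not cover the "from now on" operator N of Laroussinie and Schnoebelen [12]. In linear time, N raises the complexity to EXPSPACE [11]. One can simulate N with a state variable, but CTL⁺ with one variable is already 3EXPTIME-complete [9].

The only proof of Theorem 1 that I know of is Weber's. His upper bound has four steps:

1. Normalise the formula and translate it into a two-way hesitant alternating tree automaton with two weak pebbles, working in eight stages.
2. Bound the branching degree of the trees that need to be considered.
3. Using memoryless determinacy of infinite parity games, pass to a Rabin tree automaton. Its states consist of sets of 11-tuples, and its transitions are defined by nineteen conditions.
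4. Apply the emptiness test of [4].

His lower bounds use two encodings of a tiling game.

### What is new

The theorem is Weber's. The contribution here is the proof.

- **Upper bound (Sections 3–5).** Labelling nodes with functions removes the past operators and arbitrarily nested N in one step (Lemma 2). The remaining conditions concern runs of a deterministic automaton. Such runs can merge but never split, so a list suffices to follow them. We need no normal form, pebbles, tree automata, Safra construction or memoryless determinacy.
- **Lower bounds (Section 6).** One formula scheme relates the two ends of a segment of length $2^n$. Two substitutions turn it into a UB⁺ formula and a UB+P+N formula. The rest of the reduction is shared.

Several ingredients are known:

- remembering the past by the previous set of true subformulas [13];
- progression of formulas [1];
- following one obligation at a time, as in focus games [10];
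- listing merging runs by age [14, 5];
- the recursive solution of Muller games [15, 18], whose short proof is included;
- in the lower bound, copy nodes [8], and cyclic row numbers and the formula PH [17].

## 2. Definitions

Trees are rooted, and their nodes are labelled with sets of propositions. We write $o\le x$ if $o$ is $x$ or an ancestor of $x$, and $T_o$ for the subtree rooted at $o$. A *path from $x$* is an infinite sequence $x=x_0,x_1,\dots$ in which each $x_{i+1}$ is a child of $x_i$.

Until Section 7, trees have no leaves and "satisfiable" means true at the root of some tree. Section 7 removes both conventions.

The *state formulas* of PECTL⁺+N are
$$\alpha,\beta ::= p\mid\neg\alpha\mid\alpha\wedge\beta\mid \mathsf Y\alpha\mid\alpha\,\mathsf S\,\beta\mid\mathsf N\alpha\mid\mathsf E\psi .$$
Here $\psi$ is a *path formula*, that is, a Boolean combination of *atoms* $\alpha$, $\mathsf X\alpha$, $\alpha\,\mathsf U\,\beta$ and $\mathsf F^\infty\alpha$. Weber lists $\mathsf Y$ and $\mathsf S$ among the path formulas. Their truth does not depend on the path, so our syntax includes his.

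Path formulas are evaluated on words $h_0h_1\dots$ whose letters are sets of state formulas:

- $\alpha$ holds if $\alpha\in h_0$, and $\mathsf X\alpha$ holds if $\alpha\in h_1$;
- $\alpha\,\mathsf U\,\beta$ holds if, for some $j$, we have $\beta\in h_j$ and $\alpha\in h_i$ for all $i<j$;
- $\mathsf F^\infty\alpha$ holds if $\alpha\in h_i$ for infinitely many $i$.

At a node $x$ of a tree $T$, propositions and Boolean connectives have their usual meaning, and:

- $\mathsf Y\alpha$ holds if $x$ has a parent and $\alpha$ holds there;
- $\alpha\,\mathsf S\,\beta$ holds if $\beta$ holds at some $y\le x$ and $\alpha$ holds at all $z$ with $y<z\le x$;
- $\mathsf N\alpha$ holds if $\alpha$ holds at the root of the tree $T_x$;
- $\mathsf E\psi$ holds if, along some path from $x$, the sets of true state formulas form a word satisfying $\psi$.

We abbreviate $\mathsf A=\neg\mathsf E\neg$, $\mathsf F\alpha=\mathit{true}\,\mathsf U\,\alpha$, $\mathsf G=\neg\mathsf F\neg$, $\mathsf P\alpha=\mathit{true}\,\mathsf S\,\alpha$ and $\mathsf H=\neg\mathsf P\neg$.

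Besides the Boolean connectives, UB+P+N has the operators $\mathsf{EX},\mathsf{EF},\mathsf{AF},\mathsf P,\mathsf N$. The logic UB⁺ has $\mathsf E$ applied to Boolean combinations of atoms $\alpha$, $\mathsf X\alpha$ and $\mathsf F\alpha$.

## 3. Making the past local

Fix a formula $\varphi$ of length $n$, and let $\Gamma$ be its set of state subformulas. Since $\varphi$ is equivalent to $\mathsf E\varphi$, we may assume that $\varphi$ has the form $\mathsf E\psi_0$.

Because of $\mathsf N$, we need to know what is true at $x$ in $T_o$ for every origin $o\le x$. The number of origins is unbounded. However, the origin affects $x$ only through the set $m$ of subformulas true at the parent of $x$, where $m=\emptyset$ if $x=o$. We therefore record the answer for every possible $m$.

A *table* is a function $t:2^\Gamma\to2^\Gamma$ that obeys the following rules, for all $m\subseteq\Gamma$ and all formulas of $\Gamma$ of the forms shown on the left:
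$$
\begin{aligned}
p\in t(m)&\iff p\in t(\emptyset),\\
\neg\alpha\in t(m)&\iff\alpha\notin t(m),\\
\alpha\wedge\beta\in t(m)&\iff\alpha\in t(m)\text{ and }\beta\in t(m),\\
\mathsf Y\alpha\in t(m)&\iff\alpha\in m,\\
\alpha\,\mathsf S\,\beta\in t(m)&\iff\beta\in t(m)\text{ or }\big(\alpha\in t(m)\text{ and }\alpha\,\mathsf S\,\beta\in m\big),\\
\mathsf N\alpha\in t(m)&\iff\alpha\in t(\emptyset).
\end{aligned}
$$
There are at most $2^{n2^n}$ tables.

The *trace from $m$* of a sequence of tables $t_0t_1\dots$ is the word $h_0h_1\dots$ given by $h_0=t_0(m)$ and $h_{i+1}=t_{i+1}(h_i)$.

An *annotation* of a tree assigns a table $t_x$ to each node $x$, subject to two conditions. First, a proposition $p\in\Gamma$ lies in $t_x(\emptyset)$ iff it labels $x$. Second, for all $m\subseteq\Gamma$ and $\mathsf E\psi\in\Gamma$,
$$\mathsf E\psi\in t_x(m)\iff\text{the trace from $m$ of some path from $x$ satisfies }\psi.\tag{E}$$

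**Lemma 2.** *Every tree has an annotation. In every annotation, $t_{\rm root}(\emptyset)$ is the set of formulas of $\Gamma$ that are true at the root.*

*Proof.* The definitions make sense for any finite set $\Gamma$ closed under state subformulas. We prove existence by adding one formula at a time, starting from $\Gamma=\emptyset$.

Let $(t_x)$ be an annotation for $\Gamma$, and let $\gamma\notin\Gamma$ have all its proper state subformulas in $\Gamma$. For $m\subseteq\Gamma\cup\{\gamma\}$, let $t'_x(m)$ be $t_x(m\cap\Gamma)$, with $\gamma$ added exactly when the rule for $\gamma$ requires it. If $\gamma$ is a proposition, add it when it labels $x$.

Wherever $\gamma$ is added, the new trace from $m$, restricted to $\Gamma$, is the old trace from $m\cap\Gamma$. So the old rules still hold. The rule for $\gamma$ consults only the argument $m$ and the $\Gamma$-parts of table values and traces, so the definition is not circular.

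For the second claim, take any annotation. Put $h(o,o)=t_o(\emptyset)$, and put $h(o,x)=t_x(h(o,y))$ when $x>o$ has parent $y$. We show by induction on $\alpha\in\Gamma$, for all $o\le x$ at once, that
$$\alpha\in h(o,x)\iff\alpha\text{ holds at $x$ in }T_o .$$

- For propositions, $\neg$, $\wedge$ and $\mathsf Y$, this is immediate from the rules.
- For $\mathsf S$, use its rule and an inner induction on the distance from $o$ to $x$.
- For $\mathsf N$, use $t_x(\emptyset)=h(x,x)$.
- For $\mathsf E\psi$, let $m$ be the argument of $t_x$ in the definition of $h(o,x)$. The trace from $m$ of a path $x=x_0,x_1,\dots$ is $h(o,x_0)\,h(o,x_1)\dots$. Apply (E) and the induction hypothesis.

Taking $o$ and $x$ to be the root proves the claim. ∎

## 4. Path formulas as one deterministic automaton

An *automaton* consists of a finite alphabet $\Sigma$, a finite set $Q$ of states, a function $\delta:Q\times\Sigma\to Q$ and a family $\mathcal F\subseteq2^Q$. A run *accepts* if the set of states it visits infinitely often lies in $\mathcal F$, and *rejects* otherwise. A word is *accepted from $q$* if the run on it starting in $q$ accepts.

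**Lemma 3.** *In time $2^{2^{O(n)}}$ one can construct an automaton over the alphabet of tables, with at most $n8^n$ states and the following property. For all $\mathsf E\psi\in\Gamma$ and $m\subseteq\Gamma$, it has a state $(\psi,m)$ from which it accepts exactly the sequences whose trace from $m$ satisfies $\psi$.*

*Proof.* For a path formula $\chi$ and a set $h\subseteq\Gamma$, obtain $\chi/h$ by rewriting each atom as follows, without simplifying the result:

- $\alpha$ becomes the constant $1$ if $\alpha\in h$, and the constant $0$ otherwise;
- $\mathsf X\alpha$ becomes the atom $\alpha$;
- $\alpha\,\mathsf U\,\beta$ becomes $1$ if $\beta\in h$, becomes $0$ if $\alpha,\beta\notin h$, and otherwise stays;
- $\mathsf F^\infty\alpha$ stays, as do the constants.

Checking atom by atom, $h_0h_1\dots$ satisfies $\chi$ iff $h_1h_2\dots$ satisfies $\chi/h_0$.

The states are the pairs $(\chi,m)$ in which $m\subseteq\Gamma$ and $\chi$ arises by zero or more rewritings from some $\psi$ with $\mathsf E\psi\in\Gamma$. Each occurrence of an atom takes at most four forms, so there are at most $n4^n2^n$ states. Put
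$$\delta\big((\chi,m),t\big)=\big(\chi/t(m),\ t(m)\big).$$

In a run from $(\psi,m)$, the second components after the start spell the trace from $m$. Each atom changes at most twice, so the first component is eventually a fixed formula $\chi$. From then on, the remaining trace satisfies $\chi$ iff the whole trace satisfies $\psi$.

Only $\mathsf U$-atoms and $\mathsf F^\infty$-atoms survive in $\chi$. A surviving $\alpha\,\mathsf U\,\beta$ is false, because $\beta$ never appears again. An atom $\mathsf F^\infty\alpha$ is true iff $\alpha\in h$ for some state $(\chi,h)$ that is visited infinitely often.

Accordingly, let $\mathcal F$ consist of the sets $\{\chi\}\times M$ such that $\chi$ is true when each $\mathsf F^\infty\alpha$ is read as "$\alpha\in\bigcup M$" and all other atoms are read as false. ∎

The next problem no longer mentions logic. We are given an automaton, a state $q_0$, and sets $\mathrm{Yes}(t),\mathrm{No}(t)\subseteq Q$ for each letter $t$. Call a $\Sigma$-labelled tree *honest* if some path from the root is accepted from $q_0$ and, at every node $x$ with letter $t$:

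- for each $q\in\mathrm{Yes}(t)$, some path from $x$ is accepted from $q$;
- for each $q\in\mathrm{No}(t)$, no path from $x$ is accepted from $q$.

**Proposition 4.** *For an automaton with $k$ states, the existence of an honest tree is decidable in time $(2|\Sigma|)^{O(k^4)}$.*

The proof is in Section 5. We first deduce the upper bound.

*Proof of the upper bound in Theorem 1.* Take the automaton of Lemma 3, with $q_0=(\psi_0,\emptyset)$ and
$$\mathrm{Yes}(t)=\{(\psi,m):\mathsf E\psi\in t(m)\},\qquad \mathrm{No}(t)=\{(\psi,m):\mathsf E\psi\in\Gamma\setminus t(m)\}.$$
The Yes and No conditions together are exactly (E). Read the propositions at $x$ from $t_x(\emptyset)$. Then the honest trees are exactly the annotations with $\varphi\in t_{\rm root}(\emptyset)$. By Lemma 2, one exists iff $\varphi$ is satisfiable. Since $|\Sigma|\le2^{n2^n}$ and $k\le n8^n$, Proposition 4 decides this in time $2^{2^{O(n)}}$. ∎

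## 5. Deciding whether an honest tree exists

### 5.1 A game

In round $j=0,1,\dots$, Builder names a letter $t_j$. Challenger then either passes or *challenges* with a state of $\mathrm{Yes}(t_j)$.

The *current run* is initially the run from $q_0$ on $t_0t_1\dots$. A challenge with $q$ in round $j$ replaces it by the run from $q$ on $t_jt_{j+1}\dots$. A *No-run* is a run on some suffix $t_jt_{j+1}\dots$ that starts in a state of $\mathrm{No}(t_j)$.

Builder wins a play if both of the following hold:

- every No-run rejects;
- if there are only finitely many challenges, the final current run accepts.

**Lemma 5.** *An honest tree exists iff Builder has a winning strategy.*

*Proof.* Given an honest tree, Builder walks down it and names the letters she meets. She starts along a path accepted from $q_0$. When challenged with $q$ at a node $x$, she switches to a path from $x$ that is accepted from $q$. Her walk is a path of the tree, so every No-run rejects. If the challenges stop, she follows her last chosen path forever, so the final current run accepts.

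Given a winning strategy, take as nodes the finite sequences of moves that Challenger can make against it. Label each node with Builder's next letter. Every path from the root is a play won by Builder, so the No conditions hold. For $q\in\mathrm{Yes}(t)$ at a node $x$, the path from $x$ on which Challenger plays $q$ and then always passes is accepted from $q$. The path from the root on which he always passes is accepted from $q_0$. ∎

### 5.2 Following all runs with a list

We keep a record in slots $0,\dots,k$. Slot $0$ holds the present state of the current run. Slots $1,\dots,k$ hold a list, initially empty, of the distinct present states of all No-runs started so far. In a round with letter $t$, the list is updated as follows:

1. Append the states of $\mathrm{No}(t)$ in a fixed order.
2. Apply $\delta(\cdot,t)$ to every entry.
3. Delete each entry that repeats an earlier one, and close the gaps. At most $k$ entries remain.

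Slot $0$ is *cut* in a round if there is a challenge. Slot $i\ge1$ is *cut* if one of the first $i$ entries is deleted, or if fewer than $i$ entries remain. A slot is *stable* if it is cut only finitely often. Let $I_i$ be the set of states that slot $i$ holds at the end of infinitely many rounds.

**Lemma 6.** *Builder wins a play iff every stable slot $i$ satisfies $I_i\in\mathcal F\Leftrightarrow i=0$.*

*Proof.* For slot $0$, this restates the condition on the current run. It remains to show that the stable slots $i\ge1$ hold exactly the No-runs, up to finite prefixes.

Once a No-run has started, its present state is always in the list. Its slot number never increases, and it decreases whenever that slot is cut. So the run eventually stays in one slot, and that slot is stable.

Conversely, after its last cut, a stable slot $i\geq1$ holds the present state of some No-run. None of the first $i$ entries is ever deleted again, so the slot follows that run forever. ∎

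### 5.3 Solving the game

A *coloured game* is played by two players on a finite directed graph without dead ends. Each position belongs to one player, who chooses its successor, and carries a subset of a set $C$ of colours. The winner of a play is a given function of the set of colours seen infinitely often. In particular, the winner does not depend on any finite prefix.

The following lemma is due to McNaughton [15] and Zielonka [18]. Sharper bounds are in [7].

**Lemma 7.** *In a coloured game with $v$ positions and $c$ colours, one of the players has a winning strategy from each position. The winners can be computed with $(v+c+2)^{O(c+1)}$ steps and evaluations of the winning condition.*

*Proof.* For a player $\sigma$ and a set $X$ of positions, let $\mathrm{Attr}_\sigma(X)$ be the set of positions from which $\sigma$ can force a visit to $X$. Backward search computes it in polynomial time. Deleting it leaves a game without dead ends, and $\sigma$ has no move out of that smaller game.

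We use induction on $c$ and then on $v$. Call the game $G$. Let $\sigma$ be the player who wins when all colours of $C$ are seen infinitely often, and let $\tau$ be the opponent. If $G$ or $C$ is empty, $\sigma$ wins everywhere. Otherwise, for each colour $a$, let
$$G_a=G\setminus\mathrm{Attr}_\sigma(\text{positions with colour }a),$$
and solve $G_a$ recursively with the colours $C\setminus\{a\}$.

*Case 1: $\sigma$ wins from every position of every $G_a$.* Then $\sigma$ wins everywhere in $G$ by waiting for the colours in cyclic order. While waiting for $a$, player $\sigma$ follows a winning strategy of $G_a$ as long as the play is in $G_a$, and forces a visit to $a$ once it is outside. If every wait ends, all colours are seen infinitely often. Otherwise the play eventually stays in some $G_a$ and follows a winning strategy there.

*Case 2: $\tau$ wins from some position $u$ of some $G_a$.* Since $\sigma$ cannot leave $G_a$, player $\tau$ also wins $G$ from $u$, and hence from all of $B=\mathrm{Attr}_\tau(\{u\})$. Restart the procedure on $G\setminus B$. The winner of a position there also wins it in $G$: player $\tau$ cannot leave $G\setminus B$, and $\sigma$ can leave it only by entering $B$ and losing.

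Each restart removes a position. So a call does polynomial work and makes at most $vc$ calls with one colour fewer. This gives the bound. ∎

*Proof of Proposition 4.* Represent the game of Section 5.1 as a graph. A position records the contents of the slots, the slots cut in the last completed round, and the last move. There are $|\Sigma|\cdot2^{O(k^2)}$ positions.

Use the $(k+1)^2$ colours "slot $i$ holds $q$" and "slot $i$ was cut". By Lemma 6, the colours seen infinitely often determine the winner. Lemma 7 therefore solves the game in time $(2|\Sigma|)^{O(k^4)}$, and Lemma 5 finishes the proof. ∎

## 6. Both lower bounds by one reduction

### 6.1 Computations as trees

By Chandra, Kozen and Stockmeyer [3], every language in 2EXPTIME is decided by an alternating Turing machine in space $2^{\mathrm{poly}}$. Fix such a machine, with one tape, in the usual normal form:

- Each configuration has two successors, numbered $0$ and $1$ and possibly equal. Its state determines whether the existential or the universal player chooses between them.
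- Every computation reaches an accepting or a rejecting configuration and then repeats it forever.

Thus an input is accepted iff the existential player can avoid rejection.

Given an input $w$, choose $D=2^n$, with $n$ polynomial in $|w|$, so large that configurations can be written as words of length $D+1$ whose first and last cells are blank and never visited. A *symbol* is a tape symbol, paired with the state if the head is on that cell. Write $\#$ for the blank. The initial configuration is $u_0\dots u_{\ell-1}\#\dots\#$, with $\ell\le|w|+2<D$.

Write a computation as the concatenation $a_0a_1\dots$ of its configurations. Attach a bit to each symbol to get *letters* $\lambda_i=(a_i,b_i)$. The bit on the head cell is the number of the next move, and the other bits are irrelevant. Put $\lambda_{-2}=\lambda_{-1}=(\#,0)$, and call $W_i=(\lambda_{i-2},\lambda_{i-1},\lambda_i)$ the *window* at $i$.

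For $i\ge1$, position $i+D$ is the same cell as position $i-1$, one configuration later. So the machine's local update rule $f$ gives
$$a_{i+D}=f(W_i)\qquad\text{for all }i\ge0.\tag{$*$}$$
For $i=0$, both sides are blank. Conversely, $(*)$ determines all symbols from the bits and the first $D$ symbols. So every sequence that starts correctly and obeys $(*)$ spells a computation.

Call a tree labelled with letters *good* if:

- **(a)** every path from the root starts with the first $D$ symbols of the initial configuration;
- **(b)** no symbol contains a rejecting state;
- **(c)** if a node has a child whose symbol $a$ contains a universal state, then it has children labelled $(a,0)$ and $(a,1)$;
- **(d)** every path from the root obeys $(*)$.

**Lemma 8.** *A good tree exists iff $w$ is accepted.*

*Proof.* Given an existential strategy that avoids rejection, write out all computations that follow it, setting the irrelevant bits to $0$. Their nonempty finite prefixes, each labelled with its last letter, form a good tree.

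Given a good tree, the existential player walks down it. By (a) and (d), siblings carry the same symbol. If the next symbol contains a universal state, she uses (c) to move to the child that carries her opponent's choice. Otherwise she moves to any child, and she plays its bit if its symbol contains an existential state. Her path spells the computation being played, which never rejects by (b). ∎

### 6.2 Expressing (a), (b) and (c)

We use the following propositions:

- one for each of the constantly many possible windows;
- counter bits $c_0,\dots,c_{n+1}$;
- a marker $z$ for the initial blanks;
- a marker $s$ for *stopped* nodes. Nodes without $s$ are *live*.

A letter or symbol used as a formula means the disjunction of the windows that end with it. Put $\Box\alpha=\mathsf{AX}(s\vee\alpha)$ and $\Diamond\alpha=\mathsf{EX}(\neg s\wedge\alpha)$. Let $\Phi$ be the conjunction of the following requirements.

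*At the root:*

1. $\neg s$ holds, all counter bits are $0$, and the window begins with $(\#,0),(\#,0)$.
2. $\Box^\ell z\wedge\bigwedge_{i<\ell}\Box^iu_i$.

*At every node, that is, under $\mathsf{AG}$:*

3. $\mathsf{EX}s\wedge(s\to\mathsf{AX}s)$.
4. $L\to\mathsf{AX}(s\to L)$, for every literal $L$ over the window and counter propositions.

*At every live node, that is, under $\mathsf{AG}(\neg s\to\cdot)$:*

5. $\mathsf{EX}\neg s$ holds, and exactly one window holds.
6. $(\lambda,\mu,\nu)\to\Box\bigvee_\xi(\mu,\nu,\xi)$, for every window $(\lambda,\mu,\nu)$.
7. $(\gamma_i\to\Box c_i)\wedge(\neg\gamma_i\to\Box\neg c_i)$ for every $i$, where $\gamma_i$ is the exclusive or of $c_i$ and $\bigwedge_{j<i}c_j$.
8. $z\to\big(\#\wedge\Box(c_n\vee z)\big)$.
9. $\neg a$ for every rejecting symbol $a$, and $\Diamond a\to\big(\Diamond(a,0)\wedge\Diamond(a,1)\big)$ for every universal symbol $a$.

The formula $\Phi$ has polynomial size. It needs only $\mathsf{EX}$, $\mathsf{EF}$ and Boolean connectives, so it belongs to both logics.

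In a model of $\Phi$, the live nodes form a tree without leaves. On this tree, the counter is the depth modulo $4D$, and the window consists of the last three letters. Each stopped node copies the window and counter of its last live ancestor.

The live tree satisfies (a) by items 2 and 8, since $c_n$ is false at depths below $D$. It satisfies (b) and (c) by item 9.

Conversely, every good tree is the live tree of a model of $\Phi$. Add the windows and counters, put $z$ at depths $\ell,\dots,D-1$, and attach an infinite chain of stopped copies to each node.

### 6.3 Expressing (d)

A *segment* consists of the nodes from $x$ to $y$ inclusive, where $x\le y$. Its *length* is the distance from $x$ to $y$. For a propositional formula $\alpha$, let $\mathrm{first}(\alpha)$, $\mathrm{last}(\alpha)$ and $\mathrm{some}(\alpha)$ say that $\alpha$ holds at $x$, at $y$, and somewhere on the segment, respectively.

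For $r\in\mathbb Z_4$, let $\rho_r$ say that the two top counter bits, the *phase*, have value $r$. Define
$$
\begin{aligned}
\mathrm{Dist}&=\bigwedge_{i<n}\big(\mathrm{first}(c_i)\leftrightarrow\mathrm{last}(c_i)\big)\ \wedge\bigvee_{r\in\mathbb Z_4}\big(\mathrm{first}(\rho_r)\wedge\mathrm{last}(\rho_{r+1})\wedge\neg\,\mathrm{some}(\rho_{r+2})\big),\\
J&=\mathrm{Dist}\to\bigwedge_{W}\big(\mathrm{first}(W)\to\mathrm{last}(f(W))\big).
\end{aligned}
$$

**Lemma 9.** *In a model of $\Phi$, the live tree satisfies (d) iff $J$ holds on every segment.*

*Proof.* Consider a live segment that starts in phase $r$. The $n$ low bits agree at its two ends iff its length is $jD$ for some integer $j\ge0$. Its phases then run through $r,r+1,\dots,r+j$. So Dist holds iff the length is exactly $D$, and $J$ on live segments is condition (d).

The other segments add no constraint. A segment that starts live and ends stopped gives $J$ the same value as its live part. On a wholly stopped segment the phase is constant, so Dist is false. ∎

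Each of the two logics can say that $J$ holds on every segment:

| Logic | $\mathrm{first}(\alpha)$ | $\mathrm{last}(\alpha)$ | $\mathrm{some}(\alpha)$ | Formula $\Psi$ |
|---|---|---|---|---|
| UB+P+N | $\mathsf{PH}\alpha$ | $\alpha$ | $\mathsf P\alpha$ | $\mathsf{AG}\,\mathsf N\,\mathsf{AG}\,J$ |
| UB⁺ | $\alpha$ | $\mathsf F(s\wedge\alpha)$ | $\mathsf F\alpha$ | $\mathsf{AG}\,\mathsf A\,J$ |

In the first row, $J$ is evaluated at $y$ in the tree $T_x$, for all $x\le y$. There $\mathsf P$ ranges over the segment from $x$ to $y$, and $\mathsf{PH}\alpha$ says that $\alpha$ holds at $x$.

In the second row, $J$ is evaluated on all paths from all nodes $x$. If the path never stops, $\mathrm{last}(\rho_{r+1})$ is false for every $r$, so $J$ holds. If it reaches a stopped node $y$, then $J$ has the same value as on the segment from $x$ to $y$. This covers the live segments too, because every node has a stopped child.

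By Lemmas 8 and 9, in either logic $\Phi\wedge\Psi$ is satisfiable iff $w$ is accepted. The formula is computable from $w$ in polynomial time. Both logics are therefore 2EXPTIME-hard, which completes the proof of Theorem 1. ∎

## 7. Other conventions, and the EXPTIME case

**Truth at an arbitrary node.** A formula $\varphi$ holds at some node iff $\mathsf{EF}\varphi$ holds at the root, so the upper bound is unchanged. For the lower bounds, prefix the UB+P+N formula with $\mathsf N$. The UB⁺ formula has no past operators and needs no change.

**Trees with leaves.** Suppose that paths may end in leaves, where $\mathsf X\alpha$ is false. The lower bounds are unchanged, since item 3 forbids leaves.

For the upper bound, take a fresh proposition $d$. Throughout $\varphi$, replace $\mathsf X\alpha$, $\alpha\,\mathsf U\,\beta$ and $\mathsf F^\infty\alpha$ by $\mathsf X(\neg d\wedge\alpha)$, $\alpha\,\mathsf U\,(\neg d\wedge\beta)$ and $\mathsf F^\infty(\neg d\wedge\alpha)$. Then add the conjunct
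$$\neg d\wedge\mathsf{AG}\big((d\vee\mathsf{EX}d)\to\mathsf{AX}d\big).$$

In a leafless tree satisfying this conjunct, the nodes without $d$ form a tree $T$. The paths from a node of $T$, restricted to $T$, are exactly the maximal paths of $T$ from that node. By induction, each rewritten subformula has at the nodes of $T$ the value that the original has in $T$, for every origin. Every tree $T$ arises in this way, by attaching an infinite $d$-chain to each leaf. So the new formula has a leafless model iff $\varphi$ has a model.

**The EXPTIME case.** Weber also shows that PECTL is in EXPTIME, and this too follows from Proposition 4. In PECTL there is no $\mathsf N$, and each $\mathsf E$ governs a single, possibly negated, atom.

For a formula $\varphi$ of length $n$, take as letters the pairs $(m,h)$ of subsets of $\Gamma$ that obey the rules for $\neg,\wedge,\mathsf Y,\mathsf S$, with $h$ in place of $t(m)$. Each word property below has an automaton of constant size. Take their disjoint union and use the initial states as indicated.

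- "The first letter has $m=\emptyset$ and $\varphi\in h$." Its initial state is $q_0$.
- "The $h$-components satisfy $\psi$", for $\mathsf E\psi\in\Gamma$. Its initial state is in $\mathrm{Yes}(m,h)$ if $\mathsf E\psi\in h$, and in $\mathrm{No}(m,h)$ otherwise.
- "The $h$ of the first letter and the $m$ of the second disagree on $\alpha$", for $\alpha\in\Gamma$. Its initial state is in every No set.

By the induction in Lemma 2, with the origin fixed at the root, the honest trees are the models of $\varphi$ with each node labelled by its parent's truth set and its own. Here $|\Sigma|\le4^n$ and $k=O(n)$, so the running time is $2^{O(n^5)}$.
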